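\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}{RH problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\vs}{\varsigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}

\title{Uniform Painlev\'e asymptotics and the collisionless shock region for the defocusing Hirota equation with non-zero boundary conditions}
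\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the defocusing Hirota equation with initial data in $\tanh x+H^{4,4}(\R)$. Painlev\'e II asymptotics are known in two windows of width $t^{1/3}$ around the rays $x/t=-4$ and $x/t=-8$. We prove a Painlev\'e II formula that holds uniformly for all bounded $x/t$. Inside the windows its error is $\OO(t^{-2/3})$, and this order is optimal in general. For generic data, the Hastings--McLeod approximation stays valid until the similarity variable reaches $-2^{-1/3}(\log t)^{2/3}$. The constant is sharp, and a collisionless shock region begins there. An Ablowitz--Segur solution with modulated parameters describes this region, the two layers that bound it, and the Zakharov--Manakov region.

\medskip
\noindent\emph{Keywords:} Defocusing Hirota equation, Riemann--Hilbert problem, Painlev\'e transcendents, collisionless shock, long-time asymptotics.

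\noindent\emph{Mathematics Subject Classification:} 35Q15; 35Q51; 35B40; 34M55.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of the solution of
\begin{align}
&iq_t+q_{xx}-2(|q|^2-1)q+i(q_{xxx}-6|q|^2q_x)=0,\label{hirota}\\
&q(x,0)=q_0(x),\qquad q_0-\tanh x\in H^{4,4}(\R).\label{data}
\end{align}
Equation \eqref{hirota} goes back to Hirota \cite{Hi}. It combines the nonlinear Schr\"odinger (NLS) flow with the complex modified Korteweg--de Vries (mKdV) flow. Its inverse scattering transform on a nonzero background was developed in \cite{ZCY}.

Put $\xi=x/t$. Two real stationary points merge at $\xi=-4$, and two more merge at $\xi=-8$. Lin and Fan \cite{LF} studied the transition regions
\[
\mathcal P_a=\{(x,t):|\xi-a|t^{2/3}<C\},\qquad a\in\{-4,-8\}.
\]
They found a Painlev\'e II correction of order $t^{-1/3}$, with error $\OO(t^{-1/3-\epsilon})$ for every $\epsilon<1/15$. The preprint of Peng and Chen \cite{PC} states an error $\OO(t^{-1/2})$ in $\mathcal P_{-8}$ and also treats fixed rays $\xi<-8$. For the defocusing NLS equation, Cuccagna and Jenkins \cite{CJ} treated the solitonic region and Wang and Fan \cite{WF} the transition regions. For the defocusing Manakov system, an error $\OO(t^{-2/3}\log t)$ was obtained in \cite{ZGLL}.

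For \eqref{hirota}, these results leave open the zone in which $\xi\to a$ while $(\xi-a)t^{2/3}\to-\infty$. The difficulty is that, for generic data, the reflection coefficient has modulus one where the stationary points merge. For the KdV equation this degeneracy produces the collisionless shock region, discovered by Ablowitz and Segur \cite{AS} and analysed by Deift, Venakides and Zhou \cite{DVZ}. Even there, the known results omit thin layers between the regions; see the discussion in \cite{GGM}. For the NLS equation with step-like data, a shock region was found in \cite{FWZ}. For NLS with data \eqref{data}, such a region is mentioned as a future problem in \cite{CJ}, while a remark in the preprint version of \cite{WF} suggests that it does not occur. We show that it does occur for \eqref{hirota}, and we give an asymptotic formula with no gap between the regions.

\subsection{Main results}

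Let $r(z)$ and $\{(\eta_j,c_j)\}_{j=1}^N$, with $c_j>0$, be the scattering data as normalized in Section \ref{sec2}. Put
\[
\nu(z)=-\frac1{2\pi}\log(1-|r(z)|^2),\qquad
\theta(z)=\frac{z-z^{-1}}2\Big[\xi+(z+z^{-1})^2-(z+z^{-1})+2\Big].
\]
For $\kappa\in[-1,1]$, let $u(s;\kappa)$ solve $u''=2u^3+su$ with $u\sim\kappa\operatorname{Ai}(s)$ as $s\to+\infty$. It is the Hastings--McLeod solution for $\kappa=1$ and an Ablowitz--Segur solution for $|\kappa|<1$. Set
\[
H(s;\kappa)=\int_s^\infty u(y;\kappa)^2\,dy,\qquad F=u+H .
\]

We call the points $\vs=\pm1$ the \emph{edges}. One has $r(\vs)=i\vs\kappa_\vs$ with $\kappa_\vs\in(-1,1]$. An edge is \emph{generic} if $\kappa_\vs=1$. We put $\iota=1$ for a generic edge and $\iota=0$ otherwise. Let
\[
\xi_+=-4,\quad \xi_-=-8,\qquad K_+=(9/4)^{1/3},\quad K_-=(15/4)^{1/3}.
\]
For $\xi<\xi_\vs$, the phase has two stationary points $1/z_\vs<\vs<z_\vs$ on $\vs\R_+$, and we put $I_\vs=(1/z_\vs,z_\vs)$. For $\xi\ge\xi_\vs$ we put $I_\vs=\{\vs\}$. The similarity variable of the edge is
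\begin{equation}\label{s}
s=s_\vs=\begin{cases}-|3t\theta(z_\vs)|^{2/3},&\xi<\xi_\vs,\\ K_\vs^{-1}t^{2/3}(\xi-\xi_\vs),&\xi\ge\xi_\vs.\end{cases}
\end{equation}
Fix a large constant $s_0$ and let
\[
s_*=2^{-1/3}(\log t)^{2/3}.
\]
An edge is in the \emph{inner regime} if $s\ge-s_0$, or if it is generic and $s\ge-s_*$. It is in the \emph{outer regime} if $s\le-s_0$. At every $(x,t)$ each edge is in at least one regime, and if both apply, either may be chosen.

Let $\Gamma$ be the union of the intervals $I_\vs$ over the edges in the outer regime, and put
\begin{equation}\label{T}
T(z)=\exp\Big\{i\int_\Gamma\nu(y)\Big(\frac1{y-z}-\frac1{2y}\Big)dy\Big\},\qquad C_j=c_jT(\eta_j)^{-2}e^{2it\theta(\eta_j)}>0 .
\end{equation}
The solitons enter through the rational function
\begin{equation}\label{psi}
\psi(z)=1-\sum_{j=1}^N\frac{iX_j}{z-\bar\eta_j},\qquad\text{where}\quad \frac{X_j}{C_j}+\sum_{l=1}^N\frac{iX_l}{\eta_j-\bar\eta_l}=1 .
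\end{equation}
Its value $\psi(0)$ is the $N$-soliton potential with constants $C_j$.

\begin{theorem}\label{main}
Let $q$ solve \eqref{hirota}--\eqref{data}, let $\xi_0>0$, and let $s_0$ be sufficiently large. Then, as $t\to\infty$, uniformly for $|x|\le\xi_0t$,
\begin{equation}\label{formula}
q(x,t)=T(\infty)^2\Big[\psi(0)+t^{-1/3}(f_++f_-)\Big]+\OO(\EE_++\EE_-),
\end{equation}
where $f_\vs$ and $\EE_\vs$ are as follows.
\begin{itemize}
\item Case I (inner regime). We have
\begin{equation}\label{inner}
f_\vs=-\frac{i\vs}{2K_\vs}\psi(\vs)^2F(s;\kappa_\vs),\qquad
\EE_\vs=\begin{cases}t^{-2/3},&s\ge-s_0,\\ t^{-2/3}s^4+t^{-1}e^{\frac{2\sqrt2}3|s|^{3/2}},&s<-s_0.\end{cases}
\end{equation}

\item Case II (outer regime). Put $\nu_0=\nu(z_\vs)$, $\zeta_0=\frac12t^{-1/3}|s|^{1/2}$ and $K=(\theta''(z_\vs)/(8\zeta_0))^{1/2}$. Define $\kappa=\pm|r(z_\vs)|$ and $\vartheta\in[-\frac\pi2,\frac\pi2]$ by
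\begin{equation}\label{kappa}
i\kappa e^{i\vartheta}=i^{\iota}\,r(z_\vs)\lim_{z\downarrow z_\vs}T(z)^{-2}\Big(\frac{K(z-z_\vs)}{2\zeta_0}\Big)^{2i\nu_0}.
\end{equation}
With $R(y)=\sqrt{(y^2-1)^2-m^2}$, $e_1=\sqrt{1-m}$ and $e_2=\sqrt{1+m}$, define $m\in[0,1]$ by
\begin{equation}\label{m}
\int_{e_1}^{e_2}|R(y)|\,dy=\min\Big\{\frac{2\pi\nu_0}{|s|^{3/2}},\frac{2\sqrt2}3\Big\}.
\end{equation}
Set
\begin{gather*}
J_0=\int_{e_2}^\infty\frac{\log y}{R(y)}dy,\qquad J_1=\int_1^\infty\Big(\frac{y^2-1}{R(y)}\mathbf 1_{y>e_2}-1\Big)\log y\,dy,\\
\tilde s=s+|s|^{-1/2}\Big(\vartheta-\frac{4\iota}\pi J_0\Big),\qquad
\tilde H=H(\tilde s;\kappa)-|s|^{1/2}\Big(2\nu_0-\frac{2\iota}\pi J_1\Big).
\end{gather*}
Then, with $\psi_1=\psi(z_\vs)$ and $\psi_2=\psi(1/z_\vs)/z_\vs$,
\begin{equation}\label{outer}
f_\vs=-\frac1{4K}\Big[i(\psi_1^2+\psi_2^2)\,u(\tilde s;\kappa)+(\psi_1^2-\psi_2^2)\frac{u'(\tilde s;\kappa)}{|s|^{1/2}}+2i\psi_1\psi_2\tilde H\Big].
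\end{equation}
For a non-generic edge $\EE_\vs=t^{-2/3}$. For a generic edge
\[
\EE_\vs=t^{-1/3}\mathcal A\,|s|^{-1/3},\qquad \mathcal A=\min\{|s|^{1/2},(1+\nu_0)^{1/2}|s|^{-1/4}\}.
\]
\end{itemize}
\end{theorem}

The left side of \eqref{m} is comparable to $m^2$ and increases from $0$ to $2\sqrt2/3$, so $m$ is well defined. The number $\mathcal A$ measures the amplitude of the Painlev\'e function. We show in Section \ref{sec-cor} that
\begin{equation}\label{amp}
u(\tilde s;\kappa)^2+|s|^{-1}u'(\tilde s;\kappa)^2\gtrsim\mathcal A^2\qquad\text{whenever }\nu_0\gtrsim1 .
\end{equation}
Thus, if one changes regime at $s=-s_*$, the error in Case II at a generic edge is uniformly $\OO((\log t)^{-2/9})$ relative to $t^{-1/3}\mathcal A$.

\begin{corollary}\label{cor1}
In $\mathcal P_{-4}$, with $s=K_+^{-1}t^{2/3}(\xi+4)$ and $T\equiv1$,
\begin{equation}\label{P4}
q=\psi(0)-\frac i2\Big(\frac{9t}4\Big)^{-1/3}\psi(1)^2F(s;\kappa_+)+\OO(t^{-2/3}).
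\end{equation}
In $\mathcal P_{-8}$, with $s=K_-^{-1}t^{2/3}(\xi+8)$, $\Gamma=I_+$ and $f_+$ given by \eqref{outer},
\begin{equation}\label{P8}
q=T(\infty)^2\Big\{\Big[1+\frac i2\Big(\frac{15t}4\Big)^{-1/3}F(s;\kappa_-)\Big]\prod_{j=1}^N\eta_j^2+t^{-1/3}f_+\Big\}+\OO(t^{-2/3}).
\end{equation}
If $r(1)\ne0$ and no soliton has velocity $-4$, the error in \eqref{P4} cannot be replaced by $o(t^{-2/3})$.
\end{corollary}

The term $t^{-1/3}f_+$ in \eqref{P8} is the Zakharov--Manakov wave of the two positive stationary points. In \cite{LF,PC} it is part of the error.

\begin{corollary}\label{cor2}
Let $\vs$ be generic, fix $\lambda>0$, and let $t\to\infty$ along $s_\vs=-\lambda s_*$. Form $T$ and $\psi$ with $\Gamma=\emptyset$ if $\vs=1$, and with $\Gamma=I_+$ if $\vs=-1$. Then
\[
q=T(\infty)^2\psi(0)\Big[1-\frac{i\vs}{8K_\vs}t^{-1/3}s_\vs^2\,\big(m_\lambda^2+o(1)\big)\Big],\qquad |\psi(0)|\to1 .
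\]
Here $m_\lambda=1$ for $\lambda\le1$. For $\lambda>1$, the number $m_\lambda<1$ solves $\int_{e_1}^{e_2}|R|=\frac{2\sqrt2}3\lambda^{-3/2}$. Since $F(s;1)\sim s^2/4$ as $s\to-\infty$, the Hastings--McLeod correction is wrong at leading order for every $\lambda>1$.
\end{corollary}

The following points relate the theorem to earlier work.
\begin{itemize}
\item Under the hypothesis of \cite{LF}, the range grows from two windows to all bounded $x/t$, and the error in the windows drops to $\OO(t^{-2/3})$. If both edges are non-generic, the error is $\OO(t^{-2/3})$ everywhere.

\item At a generic edge we do not claim that the error in Case II is optimal. For $|s|\asymp s_*$ it is $\OO(t^{-1/3}(\log t)^{1/9})$, against a correction of size $t^{-1/3}(\log t)^{4/3}$ and an amplitude $t^{-1/3}(\log t)^{1/3}$. On fixed rays it is $\OO(t^{-13/18})$, slightly weaker than the $\OO(t^{-3/4})$ stated in \cite{PC}.

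\item Freezing the Stokes data at the stationary point is an idea of Deift and Zhou \cite{DZ}, who used it for mKdV, where $\sup|r|<1$. Our $g$-function is that of \cite{DVZ}. Bothner \cite{Bo} showed that $u(s;\kappa)$ has Jacobi elliptic asymptotics when $m$ stays away from $0$ and $1$. This identifies the region $\lambda>1$ as a collisionless shock region.

\item We use no elliptic, Airy or parabolic cylinder parametrices. We compare the true Riemann--Hilbert (RH) problem directly with the Painlev\'e II problem, by an $L^2$ estimate that survives every degeneration of the $g$-function. The estimate combines the positivity in Zhou's vanishing lemma \cite{Zh}, the Helson--Szeg\H o argument \cite{HS}, and a discretization of potentials of the kind used in \cite{OS}. Piorkowski \cite{Pi} earlier used a priori bounds in place of local parametrices, for orthogonal polynomials.
\end{itemize}

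\subsection{Outline of this paper}

Section \ref{sec2} recalls the inverse scattering transform and puts the phase in cubic normal form. Section \ref{sec3} proves the comparison theorem for RH problems. Section \ref{sec4} uses it to build a local parametrix in each regime. Section \ref{sec5} joins the parametrices to the soliton solution through a $\db$-problem and proves the results above. Appendix \ref{app} records the Painlev\'e II model.

\subsection{Some notation}

\begin{itemize}
\item $L^{p,s}$ has norm $\|\langle x\rangle^sq\|_{L^p}$, and $H^{4,4}=H^4\cap L^{2,4}$. The $L^2(\R)$ norm is $\|\cdot\|$.
\item $\HH_\pm\subset L^2(\R)$ are the Hardy spaces of $\C^\pm$, and $\Pi_\pm$ are the orthogonal projections onto them.
\item $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.
\item $\chi_0$ is a smooth even cutoff, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$.
\item Constants in $\lesssim$, $\asymp$ and $\OO$ may depend on $q_0,\xi_0,s_0$, but not on $(x,t)$. In the outer regime they do not depend on $s_0$.
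\end{itemize}

\section{Inverse Scattering Transform}\label{sec2}

We take the inverse scattering transform from \cite{CJ,ZCY}, in the conventions of \cite[Section 2]{LF}. As there, $q$ is the solution to which it applies.

\subsection{Jost functions and the scattering data}

The Jost solutions $\mu_\pm e^{it\theta\sigma_3}$ of the spectral problem
\[
\partial_x\Psi=\Big[\frac i2(z+z^{-1})\sigma_3+\begin{pmatrix}0&q\\\bar q&0\end{pmatrix}\Big]\Psi
\]
are normalized by $\mu_\pm\to I\mp\sigma_2/z$ as $x\to\pm\infty$. The columns $\mu_{+,1},\mu_{-,2}$ are analytic in $\C^+$ and continuous up to $\R\setminus\{0\}$. The other two columns have these properties in $\C^-$. On the real line
\[
\mu_+e^{it\theta\sigma_3}=\mu_-e^{it\theta\sigma_3}\begin{pmatrix}a&\bar b\\b&\bar a\end{pmatrix},\qquad |a|^2-|b|^2=1,\quad a(1/z)=-\overline{a(z)},\quad b(1/z)=\overline{b(z)} .
\]
The functions $(1-z^{-2})a$ and $(1-z^{-2})b$ are Wronskians of Jost solutions. At a generic edge, $a$ has a simple pole and $b/a\to-i\vs$. At a non-generic edge, $a$ and $b$ are continuous. The zeros $\eta_1,\dots,\eta_N$ of $a$ in $\C^+$ are simple and lie on the unit circle.

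We use the reflection coefficient
\[
r=\bar b/a,
\]
which has the same modulus as the coefficient $b/a$ of \cite{LF}.

\begin{lemma}\label{reg}
We have $r\in H^1(\R)$, $r(0)=0$ and $r(1/z)=-\overline{r(z)}$. Away from $0,\pm1$, the function $r$ is $C^2$ and $|r|<1$. Near $\vs$ it is $C^{1,1/4}$, and $1-|r|^2$ is $(z-\vs)^{2\iota}$ times a positive $C^{1,1/4}$ function. Finally $r(\vs)=i\vs\kappa_\vs$, with $\kappa_\vs=1$ at a generic edge and $\kappa_\vs\in(-1,1)$ otherwise.
\end{lemma}

\begin{proof}
The function $-r$ is the coefficient $b/a$ of the potential $-\overline{q_0(-x)}$. So the first sentence follows from \cite[Section 2]{LF}.

The Jost functions solve Volterra equations on half-lines. The $n$-th $z$-derivative of the kernel is $\OO(\langle x-y\rangle^{n+1})$, locally uniformly on $\R\setminus\{0\}$. Interpolate between $n=2$ and $n=3$ in each term of the Neumann series, and use $L^{2,4}\subset L^{1,13/4}$. This shows that the two Wronskians are $C^{2,1/4}$. At a generic edge, $r$ is a quotient of such functions with non-zero denominator. At a non-generic edge, division by $1-z^{-2}$ costs one derivative. Since $1-|r|^2=|a|^{-2}$, the regularity claims follow.

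The symmetry of $r$ makes $r(\vs)$ imaginary. At a generic edge, the symmetry of $a$ makes its residue real, so $\bar b/a\to i\vs$.
\end{proof}

\subsection{A basic RH problem}

Put $M=(\mu_{+,1},\mu_{-,2}/a)$ in $\C^+$, and $M(z)=\sigma_1\overline{M(\bar z)}\sigma_1$ in $\C^-$. This is the matrix of \cite{LF} multiplied by $a^{\sigma_3}$ in $\C^+$. It solves the following problem.

\begin{prob}\label{RH}
The matrix $M$ is meromorphic off $\R$ and has these properties.
\begin{itemize}
\item On $\R\setminus\{0\}$, $M_+=M_-\begin{pmatrix}1&-re^{2it\theta}\\\bar re^{-2it\theta}&1-|r|^2\end{pmatrix}$.
\item $M=I+\OO(z^{-1})$ at infinity, and
\begin{equation}\label{sym}
M(z)=-z^{-1}M(1/z)\sigma_2 .
\end{equation}
\item In $\C^+$ the first column is analytic. The second has simple poles at the $\eta_j$, with residue $-\eta_jc_je^{2it\theta(\eta_j)}$ times the first column, where $c_j>0$.
\end{itemize}
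\end{prob}

Here $2it\theta(\eta_j)=-2\im\eta_j\,(x-v_jt)$, where $v_j=-4(\re\eta_j)^2+2\re\eta_j-2>-8$ is the soliton velocity. The reconstruction formulas are
\begin{equation}\label{rec}
q=-i\lim_{z\to i\infty}zM_{12},\qquad i\int_x^\infty(|q|^2-1)\,dx'=\lim_{z\to i\infty}z(M_{11}-1).
\end{equation}

\subsection{Stationary points and the normal form of the phase}

With $w=z+1/z$ one has $\theta'=\frac w{2z}(\xi+3w^2-2w-6+4/w)$. Hence $\theta'>0$ on the real line outside $\{0\}\cup\overline{I_+}\cup\overline{I_-}$. For $\xi<\xi_\vs$ we have $\theta'<0$ on $I_\vs$, with simple zeros at the ends. For $\xi=\xi_\vs$ we have $\theta\sim\frac43K_\vs^3(z-\vs)^3$.

\begin{lemma}\label{normal}
For $\xi$ near any given $\xi'\in\R$, there are a fixed neighbourhood $U_\vs$ of $\overline{I_\vs}$, invariant under $z\mapsto\bar z$ and $z\mapsto1/z$, and a conformal map $\zeta$ on $U_\vs$, analytic in $\xi$, such that
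\[
\theta=\tfrac43\zeta^3+\sigma\zeta,\qquad\zeta(1/z)=-\zeta(z).
\]
The map $\zeta$ is real and increasing on $U_\vs\cap\R$. Moreover
\begin{equation}\label{sigma}
\sigma=(\xi-\xi_\vs)/\zeta'(\vs),\qquad \zeta'(\vs)=K_\vs+\OO(|\xi-\xi_\vs|).
\end{equation}
For $\xi<\xi_\vs$ we have $t^{2/3}\sigma=s$, $\zeta(z_\vs)=\zeta_0$ and $\zeta'(z_\vs)=K$.
\end{lemma}

\begin{proof}
The phase is odd in $\log(\vs z)$. If $\xi'=\xi_\vs$, apply the theorem of Chester, Friedman and Ursell \cite{CFU}, which reduces an analytic family with two coalescing saddles to a cubic polynomial. The reduction is unique once $\zeta'(\vs)>0$ at $\xi'$, so it is real and odd.

If $\xi'>\xi_\vs$, take $\sigma=(\xi-\xi_\vs)/K_\vs$ and use the inverse function theorem.

If $\xi'<\xi_\vs$, take $\sigma=-4\zeta_0^2$. By \eqref{s}, the two sides then have the same two critical values. Let $\zeta$ be the increasing solution on $\vs\R_+$. By the Morse lemma it is real analytic with $\zeta'>0$, so it extends conformally to a thin neighbourhood of $\overline{I_\vs}$.

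The remaining formulas follow by evaluating $\theta$, $\theta'$ and $\theta''$ at $\vs$ and $z_\vs$.
\end{proof}

By compactness, it suffices to prove Theorem \ref{main} for $\xi$ in one such neighbourhood. We take $U_\pm$ with disjoint closures that avoid $0$ and the discrete spectrum.

\section{A Comparison Theorem for RH Problems}\label{sec3}

\subsection{Setting and statement}

Let $\tau\ge1$ and $0\le e_1\le1\le e_2\le2$. The real line consists of the \emph{bands} $e_1\le|k|\le e_2$ and the \emph{gaps} $\Sigma_o=\{|k|>e_2\}$ and $\Sigma_i=\{|k|<e_1\}$. For $k=p+iy$, let $d$ be the distance from $p$ to the bands. Put
\[
B=\{k\in\R:d\le2\tau^{-1/2}\},\qquad \ell=e_2-e_1+\tau^{-1/2}\asymp|B|.
\]
The lenses are $\Omega_{o,i}=\{p\in\Sigma_{o,i},\ 0<y<c_0d\}$, where the constant $c_0>0$ is as small as we wish.

Fix a real phase $\phi$. We consider two jump matrices $V$ and $V^0$ of the form
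\begin{equation}\label{adm}
\begin{pmatrix}\alpha&-\rho e^{i\phi}\\\bar\rho e^{-i\phi}&\beta\end{pmatrix},\qquad
\alpha\beta+|\rho|^2=1,\quad 0\le\alpha,\beta\lesssim1,\quad\alpha|_{\Sigma_o}=1,\quad\beta|_{\Sigma_i}=1 .
\end{equation}
The matrix $V$ has amplitude $\rho$ and equals $I$ outside $[-\Lambda,\Lambda]$, where $\Lambda\ge e_2$. The matrix $V^0$ has amplitude $\rho^0=i\kappa e^{i\Delta k}$, with $\kappa\in[-1,1]$ and real $\Delta=\OO(1)$. We assume the following, for some $\ep\le1\le L$.

\begin{itemize}
\item[(A1)] The phase extends analytically from the gaps to the lenses. Both $|e^{i\phi}|$ on $\Omega_o$ and $|e^{-i\phi}|$ on $\Omega_i$ are at most $e^{-c\tau yd(1+d)}$.
\item[(A2)] $|V-V^0|\le\ep$ on $B$, and $|\rho'|+|\kappa\Delta|\le\ep\tau^{1/4}(1+d^{-1/2})$ where $d\ge\tau^{-1/2}$.
\item[(A3)] There are unimodular functions $\gamma_o,\gamma_i$, with $\gamma_o=e^{i(\phi+\Delta k)}$ off $\Sigma_i$ and $\gamma_i=e^{-i(\phi+\Delta k)}$ off $\Sigma_o$, such that
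\[
\|\varphi\|\le L\|\Pi_+(\gamma_{o,i}\varphi)\|\qquad(\varphi\in\HH_+).
\]
The function $\gamma_i$ is not required if $\alpha\equiv1$ for both matrices.
\end{itemize}

We open lenses with non-analytic extensions, as in \cite{MM}. Let $\chi_*=\chi_0(y/(c_0d))\,(1-\chi_0(\tau^{1/2}d/2))$ and
\[
Z=\begin{pmatrix}1&-\chi_*\rho(p)e^{i\phi}\\0&1\end{pmatrix}\text{ in }\Omega_o,\qquad
Z=\begin{pmatrix}1&0\\\chi_*\overline{\rho(p)}e^{-i\phi}&1\end{pmatrix}\text{ in }\Omega_i .
\]
Put $Z=I$ elsewhere in $\C^+$, and $Z(k)=\sigma_1\overline{Z(\bar k)}\sigma_1$ in $\C^-$. Define $Z^0$ in the same way, with $\rho(p)$ and $\overline{\rho(p)}$ replaced by the entire functions $i\kappa e^{i\Delta k}$ and $-i\kappa e^{-i\Delta k}$. By \eqref{adm},
\begin{equation}\label{Zjump}
Z_+=Z_-V,\qquad Z^0_+=Z^0_-V^0\qquad\text{on }\R\setminus B .
\end{equation}

\begin{itemize}
\item[(A4)] There is a matrix $P^0$, bounded and analytic in $\C^\pm$, with $\det P^0=1$, $P^0_+=P^0_-V^0$, and $P^0(Z^0)^{-1}=I+P_1^0/k+P_2^0/k^2+\OO(k^{-3})$ as $k\to\infty$. No uniformity in the parameters is assumed here.
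\end{itemize}

\begin{proposition}\label{compare}
Assume (A1)--(A4), with $\ep L^2$ sufficiently small. Then there is a unique $P$ with $P_\pm-I\in\HH_\pm$ and $P_+=P_-V$. It satisfies $\det P=1$, and
\begin{equation}\label{bounds}
|P(k)|^2\lesssim1+L^8\ell/|\im k|,\qquad|P_1^0|+|P_2^0|\lesssim L^4\ell .
\end{equation}
For $\dist(k,[-\Lambda,\Lambda])\gtrsim\Lambda$,
\begin{equation}\label{Pexp}
P(k)=I+\frac{P_1^0k+P_2^0}{k^2-1}+\OO\Big(L^{12}\frac\ell\Lambda\Big(\ep+\frac{\ell+\tau^{-1/4}}\Lambda\Big)\Big).
\end{equation}
\end{proposition}

\subsection{Estimates for the extensions}

On the lenses and their reflections put
\[
\omega=\tau^{1/4}(1+d^{-1/2})e^{-\frac c2\tau|y|d(1+d)}\mathbf 1_{d\ge\tau^{-1/2}},\qquad
\omega_1=\tau^{1/4}\Lambda^{-1}d(1+d)\,\omega\,\mathbf 1_{|p|\le\Lambda},
\]
and set both weights to zero elsewhere. We claim that
\begin{equation}\label{dbarZ}
|\db Z|+(1+|k|)|\db Z^0|\lesssim\omega,\qquad(1+|k|/\Lambda)\,|\db(Z-Z^0)|\lesssim\ep\omega .
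\end{equation}
Indeed, $|\db\chi_*|\lesssim1/d$, and (A2) gives $|\rho-\rho^0|\lesssim\ep\tau^{1/4}(d^{1/2}+d)$ for $d\ge\tau^{-1/2}$. Also $|\rho^0(k)-\rho^0(p)|\le|\kappa\Delta|\,d\,e^{|\Delta y|}$, and $e^{|\Delta y|}$ is absorbed by half of the exponent in (A1). For $|p|>4\Lambda$ we use $Z=I$ and $|\kappa|=|(\rho-\rho^0)(4\Lambda)|\lesssim\ep\tau^{1/4}\Lambda$.

Both weights satisfy
\begin{equation}\label{weights}
\iint(\omega+\omega_1)\lesssim\tau^{-1/2},\qquad\int\sup_p(\omega+\omega_1)\,dy\lesssim1 .
\end{equation}
For the first bound, integrate in $y$ and then in $p$. For the second, both weights are bounded by a multiple of $\tau^{1/2}e^{-c'\tau^{1/2}|y|}+|y|^{-1/2}e^{-c'|y|}$. Therefore, if $\sup_y\|\varphi(\cdot+iy)\|\le1$, then
\begin{equation}\label{carleson}
\iint(\omega+\omega_1)|\varphi|^2\lesssim1,\qquad\iint(\omega+\omega_1)|\varphi|\lesssim\tau^{-1/4}.
\end{equation}
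This applies in particular to unit vectors of $\HH_\pm$.

\subsection{An a priori estimate}

\begin{lemma}\label{coercive}
Let $\ep L^2$ be small. If row vectors $\mathbf v_\pm\in\HH_\pm$ satisfy $\mathbf v_+=\mathbf v_-V+\mathbf f$, then $\|\mathbf v_\pm\|\lesssim L^4\|\mathbf f\|$. The same holds for $V^0$.
\end{lemma}

\begin{proof}
Write $\mathbf v_-=(\bar\varphi_1,\bar\varphi_2)$ with $\varphi_j\in\HH_+$. Put $\gamma=\rho e^{i\phi}$ and $\mathsf e=\|\mathbf f\|+(\|\mathbf f\|\|\mathbf v_-\|)^{1/2}$. The real part of the identity $\int\mathbf v_+\mathbf v_-^*=0$ gives
\begin{equation}\label{energy}
\int\alpha|\varphi_1|^2+\beta|\varphi_2|^2\le\mathsf e^2 .
\end{equation}
The complex conjugate of the first component of the equation then shows that $\|\Pi_+(\gamma\varphi_2)\|\lesssim\mathsf e$.

To bound $\Pi_-(\gamma\varphi_2)$, split
\[
\gamma=i\kappa\gamma_o+(\gamma-i\kappa\gamma_o)\mathbf 1_{\Sigma_i}+(\rho-\rho^0)e^{i\phi}\mathbf 1_{\R\setminus\Sigma_i}.
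\]
By (A3), the first term contributes at most $(1-L^{-2})^{1/2}\|\varphi_2\|$. By \eqref{energy}, the second contributes at most $2\mathsf e$, since $\beta=1$ on $\Sigma_i$. The third differs from $(Z^0_+-Z_+)_{12}$ by a function bounded by $\ep$. For rational $\varphi,\tilde\varphi\in\HH_+$, Stokes' theorem, \eqref{dbarZ} and \eqref{carleson} give
\[
\Big|\int(Z^0_+-Z_+)_{12}\,\varphi\tilde\varphi\Big|\lesssim\ep\iint\omega|\varphi\tilde\varphi|\lesssim\ep\|\varphi\|\|\tilde\varphi\| .
\]
By duality, the third term contributes $\OO(\ep\|\varphi_2\|)$.

Since $|\gamma|^2+\alpha\beta=1$, \eqref{energy} also gives $\|\varphi_2\|\le\|\gamma\varphi_2\|+C\mathsf e$. Altogether,
\[
\|\varphi_2\|\le(1-\tfrac12L^{-2}+C\ep)\|\varphi_2\|+C\mathsf e,
\]
so $\|\varphi_2\|\lesssim L^2\mathsf e$.

The second component, with $\bar\gamma,\gamma_i,\Sigma_o$ in place of $\gamma,\gamma_o,\Sigma_i$, gives $\|\varphi_1\|\lesssim L^2\mathsf e$. If $\alpha\equiv1$, this already follows from \eqref{energy}. Thus $\|\mathbf v_-\|\lesssim L^2\mathsf e$, which implies the claim. For $V^0$ the third term is absent.
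\end{proof}

\subsection{Proof of Proposition \ref{compare}}

{\bf Step 1: Existence.} By Lemma \ref{coercive}, the operator $\mathbf v\mapsto\Pi_-(\mathbf vV)$ on $\HH_-$ is bounded below. So is its adjoint, whose symbol is $V^*=\sigma_3V\sigma_3$. Hence it is invertible. Since $V-I\in L^2$, the solution $P$ exists and is unique. Its determinant has no jump and tends to $1$, so it equals $1$.

\medskip
{\bf Step 2: Bounds for $P$ and $P^0$.} For rational $\varphi\in\HH_+$ with $\varphi=\OO(k^{-2})$, Stokes' theorem and \eqref{carleson} give $|\int Z_+\varphi|\lesssim\tau^{-1/4}\|\varphi\|$. By the Riesz theorem, there is an $A_+$ that annihilates all such $\varphi$ and satisfies $\|A_+-Z_+\|\lesssim\tau^{-1/4}$. Thus $A_+\in(k+i)\HH_+$. Define $A_-\in(k-i)\HH_-$ likewise.

The differences $P_\pm-A_\pm$ lie in $L^2\cap(k\pm i)\HH_\pm=\HH_\pm$. Their rows satisfy the equation of Lemma \ref{coercive}, with $\mathbf f$ a row of $A_-V-A_+$. By \eqref{Zjump}, $\|\mathbf f\|\lesssim|B|^{1/2}+\tau^{-1/4}\lesssim\ell^{1/2}$. Hence $\|P_\pm-Z_\pm\|\lesssim L^4\ell^{1/2}$. The same argument applies to $P^0$ and $Z^0$.

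Both $P$ and $P^0$ are Poisson integrals of their boundary values. Therefore
\begin{equation}\label{Pmaj}
|P|+|P^0|\lesssim1+L^4\ell^{1/2}\varphi,
\end{equation}
where $\varphi$ is the Poisson integral of a nonnegative function of $L^2$ norm one. This gives the first bound in \eqref{bounds}.

\medskip
{\bf Step 3: Rational approximation.} Let $\mathfrak m=\pi^{-1}\db(PZ^{-1})$, in the sense of distributions. This measure has a part on $B$ with density $\OO(|P_-|)$, and a part on the lenses with density $\OO(\omega|P|)$. It is supported in $|p|\le\Lambda$, $|y|\le c_0\Lambda$. We have $|k^2-1|\lesssim\ell$ on $B$, and $|k^2-1|\lesssim\ell\Lambda+d(1+d)$ on the rest of the support. So \eqref{weights}, \eqref{carleson} and \eqref{Pmaj} give
\[
\int d|\mathfrak m|\lesssim L^4\ell,\qquad\int|k^2-1|\,d|\mathfrak m|\lesssim L^4\ell\Lambda(\ell+\tau^{-1/4}).
\]
In the Cauchy--Pompeiu formula $PZ^{-1}=I+\int(k-k')^{-1}d\mathfrak m(k')$, insert
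\begin{equation}\label{kernel}
\frac1{k-k'}=\frac{k+k'}{k^2-1}+\frac{k'^2-1}{(k^2-1)(k-k')}.
\end{equation}
Let $P_1,P_2$ be the first two coefficients of $P$ at infinity. For $k$ as in \eqref{Pexp} and $c_0$ small, we obtain
\begin{equation}\label{rat}
P=I+\frac{P_1k+P_2}{k^2-1}+\OO\big(L^4\ell\Lambda^{-2}(\ell+\tau^{-1/4})\big).
\end{equation}
By \eqref{dbarZ}, the corresponding measure for $P^0(Z^0)^{-1}$ satisfies $\int(1+|k|)\,d|\mathfrak m^0|\lesssim L^4\ell$. Letting $k\to i\infty$ shows that its first two moments are $P^0_1$ and $P_2^0$. This proves the second bound in \eqref{bounds}.

\medskip
{\bf Step 4: Comparison.} Let $\mathcal F=PZ^{-1}Z^0(P^0)^{-1}$, which tends to $I$ at infinity. Its jump
\[
\mathcal F_+-\mathcal F_-=P_-\big(VZ_+^{-1}Z_+^0-Z_-^{-1}Z_-^0V^0\big)(P^0_+)^{-1}
\]
vanishes off $B$ and is $\OO(\ep|P_-||P^0_+|)$ on $B$. On the lenses, $\db\mathcal F=P\,\db(Z^0-Z)(P^0)^{-1}$. By \eqref{dbarZ}--\eqref{carleson} and \eqref{Pmaj}, the first two coefficients of $\mathcal F$ at infinity satisfy $|\mathcal F_1|+|\mathcal F_2|/\Lambda\lesssim\ep L^8\ell$. Finally
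\[
P_1=P_1^0+\mathcal F_1,\qquad P_2=P_2^0+\mathcal F_1P_1^0+\mathcal F_2 .
\]
Substitution in \eqref{rat} gives \eqref{Pexp}. \qed

\section{The Local Parametrix}\label{sec4}

Choose a smooth function $\chi:\R\to[0,1]$ with $\chi(1/z)=\chi(z)$. We take it equal to $1$ near $\overline{I_+}\cup\overline{I_-}$ and supported on one segment in each of $U_\pm$. Fix an edge $\vs$. Put $\delta=1$ in the inner regime, and in the outer regime put
\[
\delta(\zeta)=\exp\Big\{i\int_{-\zeta_0}^{\zeta_0}\frac{\nu(z(y))}{y-\zeta}dy\Big\},
\]
where $z(\cdot)$ is the inverse of $\zeta$.

The difference $\frac1{y-z}-\frac{\zeta'(y)}{\zeta(y)-\zeta(z)}$ is holomorphic, and $\nu$ is locally integrable. Hence $T_\vs=T/\delta(\zeta)$ has a holomorphic, uniformly bounded logarithm on $U_\vs$. This logarithm is imaginary on $\R$ and odd under $z\mapsto1/z$. In particular $T_\vs(\vs)=1$.

Define $\varrho(\zeta)=\chi rT_\vs^{-2}$ on $S=\zeta(U_\vs\cap\supp\chi)$ and extend it by zero to $\R$. Then $\varrho(-\zeta)=-\overline{\varrho(\zeta)}$ and $\varrho(0)=i\vs\kappa_\vs$. By Lemma \ref{reg},
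\[
w:=1-|\varrho|^2=\zeta^{2\iota}w_0(\zeta),
\]
where $w_0$ is even, and $\varrho$ and $\log w_0$ are uniformly $C^{1,1/4}$ on bounded sets. The local jump matrix is
\[
V^{loc}=\begin{pmatrix}1&-\varrho e^{2it\theta}\\\bar\varrho e^{-2it\theta}&w\end{pmatrix},\qquad\theta=\tfrac43\zeta^3+\sigma\zeta .
\]

For an even function $\alpha\ge0$ whose logarithm is integrable and compactly supported, write
\[
\mathcal C[\alpha](k)=\exp\Big\{\frac1{2\pi i}\int\frac{\log\alpha(y)}{y-k}dy\Big\}.
\]
If $\DD=\mathcal C[\alpha]$, then $\DD(-k)=1/\DD(k)$. The conjugation
\begin{equation}\label{conj}
V=\DD_-^{-\sigma_3}V^{loc}\DD_+^{\sigma_3}
\end{equation}
produces the diagonal entries $\alpha=|\DD_+|^2$ and $w/\alpha$, and multiplies the $(1,2)$ entry by $\overline{\DD_+}/\DD_+$.

\begin{proposition}\label{local}
For large $t$ there are a function $\DD=\mathcal C[\alpha]$ and a matrix $P$, with $P_\pm-I\in\HH_\pm$, $\det P=1$ and jump \eqref{conj}, such that $Q=P(\delta/\DD)^{\sigma_3}$ has the following properties.
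\begin{itemize}
\item[(a)] $Q(-\zeta)=\sigma_2Q(\zeta)\sigma_2$. For fixed $(x,t)$, the modulus $|\DD|$ is comparable to $1$ in $\C^+$, except at a generic edge in the outer regime, where it is comparable to $\min\{|\zeta|,1\}$.
\item[(b)] $|Q|^2\lesssim1+|\im\zeta|^{-1}$ when $\dist(\zeta,\zeta(I_\vs))\gtrsim1$.
\item[(c)] When $\dist(\zeta,S)\gtrsim1$, we have $|Q-I|^2\lesssim\EE_\vs$ and $Q=I+Q^{rat}+\OO(\EE_\vs)$. In the inner and outer regimes, respectively,
\begin{align*}
Q^{rat}&=\frac{t^{-1/3}}{2\zeta}\big(\vs u(s;\kappa_\vs)\sigma_1+iH(s;\kappa_\vs)\sigma_3\big),\\
Q^{rat}&=\frac{t^{-1/3}}2\,\frac{\big(u(\tilde s;\kappa)\sigma_1+i\tilde H\sigma_3\big)\zeta+\zeta_0|s|^{-1/2}u'(\tilde s;\kappa)\sigma_2}{\zeta^2-\zeta_0^2}.
\end{align*}
\end{itemize}
\end{proposition}

The proof fills the rest of this section. In each case $P$ comes from Proposition \ref{compare}, after a rescaling of $\zeta$. The symmetry in (a) follows from uniqueness, and (b) follows from \eqref{bounds} and the expansion of $\delta/\DD$ obtained along the way. So we must choose $\DD$, verify (A1)--(A4), and derive (c).

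\subsection{The inner regime with $s\ge-s_0$}

Take $k=t^{1/3}\zeta/\sqrt{s_0}$ and
\[
\DD=1,\quad\tau=1,\quad e_1=0,\quad e_2=1,\quad\Delta=0,\quad\kappa=\vs\kappa_\vs,\quad\Lambda\asymp t^{1/3}.
\]
With $s'=t^{2/3}\sigma\ge-s_0$, the phase $\phi=2t\theta=\frac83s_0^{3/2}k^3+2s'\sqrt{s_0}\,k$ satisfies (A1). Condition (A2) holds with $\ep\asymp t^{-1/3}$. Condition (A4) holds for $P^0=\Psi(\sqrt{s_0}\,k;s',\kappa)$, with $\Psi$ as in Appendix \ref{app}.

For (A3), take $\gamma_o=e^{i\phi}$. By the Fourier transform, the Hankel operator $\varphi\mapsto\Pi_-(e^{i\phi}\varphi)$ on $\HH_+$ has the same norm as the operator with kernel $\operatorname{Ai}(y+y'+s')$ on $L^2(0,\infty)$. The square of the latter is the Airy kernel operator on $(s',\infty)$. Its norm is less than one and decreases in $s'$ \cite{HM,TW}. So $L=\OO(1)$.

Now \eqref{bounds}, \eqref{Pexp} and \eqref{Pcoef} give (c), with $s'$ in place of $s$. These two numbers differ only when $s\ge0$. In that case $s'\asymp s$ and $s'-s=\OO(t^{-2/3}s^2)$, by \eqref{sigma}. The rapid decay of $u$ and $u'$ allows us to replace $s'$ by $s$.

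\subsection{The $g$-function}

From now on $s\le-s_0$. We use the variable $k=\zeta/\zeta_0$, and put $\tau=|s|^{3/2}$ and $\Lambda\asymp1/\zeta_0$. Then $2t\theta=\tau(k^3/3-k)$.

For $m\in[0,1]$, let $e_1,e_2,R$ be as in Theorem \ref{main}. We take $R$ analytic off the bands with $R\sim k^2$, so $R>0$ on $\Sigma_o$ and $R<0$ on $\Sigma_i$. Define $g$ in $\C^+$ by
\[
g'=\tau R,\qquad g=\tau\Big(\frac{k^3}3-k+\frac{m^2}{2k}+\OO(k^{-3})\Big).
\]
Its boundary value is $g_+=\phi-ih$. The function $\phi$ is odd and constant on each band, and $\phi'=\tau R$ on the gaps. The function $h$ vanishes on $\Sigma_o$, and equals $\tau\int_{\max(|k|,e_1)}^{e_2}|R|$ elsewhere. Thus, in $\C^+$,
\begin{equation}\label{G}
G:=\mathcal C[e^{-h}]=e^{\frac i2(2t\theta-g)},\qquad\log G=-\frac{i\tau m^2}{4k}+\OO(\tau k^{-3}).
\end{equation}
Conjugation by $G$ replaces the phase $2t\theta$ by $\phi$. For real $k$, the factorization $R^2=(k^2-e_1^2)(k^2-e_2^2)$ gives
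\begin{equation}\label{Rlow}
|R(k)|\gtrsim\hat d(1+\hat d),\qquad\hat d=\dist(k,\{\pm e_1,\pm e_2\}),
\end{equation}
uniformly in $m$.

\begin{lemma}\label{toeplitz}
For $\Delta=\OO(1)$ and large $\tau$, the phase $\phi$ satisfies (A1) and (A3) with $L\lesssim\log\tau$, uniformly in $m\in[0,1]$. If $m=1$, then $L\lesssim1$.
\end{lemma}

\begin{proof}
In the lenses $R(p+iy)/R(p)=1+\OO(c_0)$. Integration in $y$ and \eqref{Rlow} give (A1). We prove (A3) in three steps, first for $\Delta=0$.

\medskip
{\bf Step 1: Reduction to a weight.} Let $\mathfrak n$ be a real measure with bounded, compactly supported density, and with total mass $n_0\in\{0,1,2,\dots\}$. Put $\gamma=e^{2\pi i\mathfrak n(-\infty,k]}$. For non-real points $k_1,\dots,k_{n_0}$, the function
\[
Y(k)=\prod_j(k-k_j)\,\exp\Big\{-\int\log(k-y)\,d\mathfrak n(y)\Big\}
\]
is bounded and analytic in $\C^\pm$, and $Y_+=\gamma Y_-$. If $\varphi\in\HH_+$ and $f=\Pi_+(\gamma\varphi)$, then $Y_+\varphi=\Pi_+(Y_-f)$. So the inequality in (A3) holds for $\gamma$, with $L$ equal to the norm of $\Pi_+$ on $L^2(|Y|^{-2}dk)$.

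\medskip
{\bf Step 2: Choice of $\mathfrak n$ and the $k_j$.} Let $d\mathfrak n_1=\tau|R|\,dk/2\pi$ on the gaps. Let $n=\mathfrak n_1(\Sigma_i)$, and let $\varpi\in[-\frac12,\frac12)$ be $n$ minus the nearest integer.

For $\gamma_i$, take $\mathfrak n_1$ on $\Sigma_i$, and add the mass $-\varpi$ spread uniformly on $E_{**}=(3,4)$. For $\gamma_o$, take $\mathfrak n_1$ on $\Sigma_o$, and add the mass $-\varpi$ spread uniformly on $E_{**}=\Sigma_i$. Up to constant factors, these measures produce the values prescribed in (A3).

Cut the gap that carries $\mathfrak n_1$ into consecutive intervals $E_j$ of mass one. The only exception is an interval $E_*$ of mass $1+\varpi$, placed next to a band. Put $k_j=p_j+i|E_j|$, where $p_j$ is the centre of mass of $E_j$, and define $k_*$ and $k_{**}$ in the same way. The zeros of $Y$ are the $k_j$ and $k_*$. Two adjustments are needed.
\begin{itemize}
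\item For $\gamma_i$ with $n<\frac12$, we take $E_*=\Sigma_i$, which has mass $\varpi$, and use no zeros.
\item For $\gamma_o$, we keep only finitely many intervals. The bounds below do not depend on their number, and (A3) passes to the limit by dominated convergence.
\end{itemize}

On each component of a gap, $|R|$ increases with $d$ and grows at most fourfold when $d$ doubles. So the mass within distance $d$ of an endpoint is comparable to $\tau d|R|$. Let $n_j\ge1$ be the rank of $E_j$, counted from the nearest finite endpoint of its component. It follows that the density on $E_j$ is $\OO(1/|E_j|)$, and that $|E_l|\asymp|E_j|$ for $|l-j|\le n_j/2$.

Let $k$ be real, and let $E_l$ be the interval of this component nearest to $k$, before truncation. Then
\[
\Big|\log|k-k_j|-\int_{E_j}\log|k-y|\,d\mathfrak n_1\Big|\lesssim\frac{|E_j|^2}{|E_j|^2+\dist(k,E_j)^2}\lesssim\frac1{(1+|l-j|)^2}+\frac1{n_j^2}.
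\]
Near $E_j$, the first inequality follows from the density bound. Far from $E_j$, it follows from Taylor's formula, because the linear term vanishes. The right side has a bounded sum over $j$.

Up to $\OO(1)$, the intervals $E_*$ and $E_{**}$ contribute $-\varpi\log|k-k_*|$ and $\varpi\log|k-k_{**}|$ to $\log|Y|$. Hence, on $\R$,
\begin{equation}\label{Yweight}
|Y|^{-2}\asymp\Big|\frac{k-k_*}{k-k_{**}}\Big|^{2\varpi}.
\end{equation}

{\bf Step 3: The weighted norm.} If $|\varpi|\le\frac14$, put $\varpi'=\varpi$. Otherwise $n\ge\frac14$, so $e_1\gtrsim\tau^{-1/2}$. Then $k_*$ and $k_{**}$ are bounded and have imaginary parts $\gtrsim1/\tau$. In that case \eqref{Yweight} remains true with $\varpi'=\varpi(1-1/\log\tau)$ in place of $\varpi$.

So $|Y|^{-2}\asymp|W|$, where $W=e^{ic}\big((k-\bar k_*)/(k-\bar k_{**})\big)^{2\varpi'}$ is bounded and analytic in $\C^+$. The M\"obius map sends $\C^+$ into a disc that does not contain $0$. We can therefore choose $c$ so that $|\arg W|\le\vartheta_1:=\pi|\varpi'|$.

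For $\varphi_\pm\in\HH_\pm$ we have $\int\varphi_+\bar\varphi_-W=0$. Also $\big||W|-W\cos\vartheta_1\big|\le|W|\sin\vartheta_1$. Hence
\[
\Big|\int\varphi_+\bar\varphi_-|W|\Big|\le\sin\vartheta_1\int|\varphi_+\varphi_-||W| .
\]
The norm of $\Pi_+$ on $L^2(|W|dk)$ is therefore at most $1/\cos\vartheta_1\lesssim\log\tau$. If $m=1$, then $\varpi=0$ and $|Y|\asymp1$.

Finally let $\Delta\ne0$, and put $\phi_1=\Delta k\,\chi_0(k/6)$. Add $\Delta k-\phi_1$, which vanishes for $|k|\le3$, to the phase on $\Sigma_o$. For large $\tau$ the density of $\mathfrak n_1$ stays comparable to $\tau|R|$, which is all that Step 2 needs. The remaining factor $e^{\pm i\phi_1}$ is supplied by multiplying $Y$ by $\exp\{\pm\frac1{2\pi}\int\frac{\phi_1(y)}{y-k}dy\}$. This function is bounded above and below.
\end{proof}

Suppose now that $\kappa$ and $m$ are related by
\[
\tau\int_{e_1}^{e_2}|R|=\min\{-\log(1-\kappa^2),\tfrac{2\sqrt2}3\tau\},
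\]
and put $\tilde s=s+|s|^{-1/2}\Delta$. Then
\[
P^0=\Psi\big(\tfrac12|s|^{1/2}k;\tilde s,\kappa\big)G^{\sigma_3}
\]
satisfies (A4). Its jump $V^0$ has the form \eqref{adm}, with $\alpha^0=e^{-h}$ and $\beta^0=(1-\kappa^2)e^h$. By \eqref{G} and Appendix \ref{app},
\begin{equation}\label{P0}
P_1^0=|s|^{-1/2}\Big(u\sigma_1+i\big(H-\tfrac14m^2s^2\big)\sigma_3\Big),\qquad P_2^0=|s|^{-1}u'\sigma_2+\OO(|P_1^0|^2),
\end{equation}
where $u,u',H$ are evaluated at $(\tilde s;\kappa)$.

\subsection{The inner regime with $-s_*\le s<-s_0$}

Here the edge is generic. Take $m=1$, $\kappa=\vs$, $\Delta=0$ and $\DD=G$. Then $\ell\asymp L\asymp1$, $\alpha=\alpha^0$ and $\beta^0=0$. On the bands,
\[
h=\tfrac\tau3(2-k^2)^{3/2}\le h(0)-c\tau k^2,\qquad\beta=we^h\lesssim\zeta_0^2k^2e^h\lesssim\zeta_0^2\tau^{-1}e^{h(0)} .
\]
So (A2) holds with $\ep\asymp\zeta_0+\zeta_0^2\tau^{-1}e^{h(0)}$.

The second term is comparable to $t^{-2/3}|s|^{-1/2}e^{\frac{2\sqrt2}3|s|^{3/2}}$. This increases with $|s|$ and equals $s_*^{-1/2}$ at $|s|=s_*$. Hence $\ep\to0$ uniformly. By \eqref{Pexp}, \eqref{G} and \eqref{P0},
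\[
Q=PG^{-\sigma_3}=I+Q^{rat}+\OO(\zeta_0\ep+\tau^2\zeta_0^2),\qquad|Q-I|\lesssim\tau\zeta_0 .
\]
Since $\zeta_0^3/\tau=1/(8t)$ and $\tau^2\zeta_0^2=t^{-2/3}s^4/4$, this is (c).

\subsection{The outer regime}\label{sec-outer}

Put $v=2\pi\nu_0$ and choose $m$ by \eqref{m}. We have $e_2-e_1\asymp m\asymp\min\{1,(v/\tau)^{1/2}\}$ and $v\lesssim1+\iota|\log\zeta_0|$. Therefore
\begin{equation}\label{sizes}
\zeta_0\ell\asymp t^{-1/3}\mathcal A\to0,\qquad(1+v)^2\zeta_0\ell\lesssim\zeta_0^{1-\iota}\tau^{-1/2}.
\end{equation}

In the variable $k$ we have $w=e^{-v}k^{2\iota}w_1(k)$, where $w_1(k)=w_0(\zeta_0k)/w_0(\zeta_0)$. The Painlev\'e problem has the constant $e^{-v}$ in this place. We remove the factors $w_1$ and $k^{2}$ by two scalar conjugations.

For the first, put $D_1=\mathcal C[\alpha_1]$, where $\alpha_1=w_1$ on $(-1,1)$ and $\alpha_1=1$ elsewhere. The function $\log w_1$ vanishes at $\pm1$, and its derivative has $C^{1/4}$ norm $\OO(\zeta_0)$ on $[-1,1]$. Hence, on $\R$,
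\begin{equation}\label{D1}
|\log D_{1,+}|\lesssim\zeta_0,\qquad|(\log D_{1,+})'|\lesssim\zeta_0\log\big(2+1/\big||k|-1\big|\big).
\end{equation}

For the second, define in $\C^+$
\[
\Phi(k)=\frac{2i}\pi kR(k)\int_{e_2}^\infty\frac{\log y\,dy}{R(y)(y^2-k^2)},\qquad D_0(k)=-ik\exp\Big\{\Phi(k)+\frac{2i}\pi J_0k\Big\}.
\]

\begin{lemma}\label{D0}
The function $\Phi$ is continuous up to $\R$. It is imaginary on $\overline{\Sigma_i}\cup\{0\}$ and real on the bands, and $\re\Phi=-\log|k|$ on $\Sigma_o$. Uniformly in $m$, for real $k$,
\begin{equation}\label{Phi}
|\Phi'|\lesssim1+\hat d^{-1/2}\log(2+1/\hat d).
\end{equation}
Moreover $D_0=\mathcal C[\,|D_{0,+}|^2]$, and $\log D_0=-\frac{2i}{\pi k}(1+J_1)+\OO(k^{-3})$ at infinity.
\end{lemma}

\begin{proof}
The boundary values follow from the Plemelj formula, since $R_+$ is imaginary on the bands.

As $\overline{\Phi(-\bar k)}=\Phi(k)$, we may take $k$ in the closed first quadrant. Put $j(y)=\log y/(y\sqrt{y^2-e_1^2})$. Use the identity
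\[
\int_{e_2}^\infty\frac{y\,dy}{\sqrt{y^2-e_2^2}\,(y^2-k^2)}=\frac\pi{2\sqrt{e_2^2-k^2}}
\]
to write
\[
\Phi=-j(e_2)\,k\sqrt{k^2-e_1^2}+\frac{2i}\pi kR(k)\mathcal J(k),\qquad
\mathcal J(k)=\int\frac{(j(y)-j(e_2))\,y}{\sqrt{y^2-e_2^2}}\,\frac{dy}{y^2-k^2}.
\]
We rotate the path in $\mathcal J$ to the ray $e_2+e^{-i\pi/4}\R_+$.

On this ray $|\log y|\lesssim|y-e_1|$. So $j$ is bounded and $|j'|\lesssim|y-e_2|^{-1/2}$. The first fraction in $\mathcal J$ is therefore bounded. Also $|y^2-k^2|\gtrsim|y|(|y-e_2|+|k-e_2|)$. It follows that
\[
|\mathcal J|\lesssim\log(2+1/|k-e_2|),\qquad|\mathcal J'|\lesssim1/|k-e_2|.
\]
For $0\le k\le3$ we have $|R|\lesssim|k-e_2|^{1/2}$ and $|R'|\lesssim\hat d^{-1/2}$. This proves continuity, polynomial growth, and \eqref{Phi} for $|k|\le3$.

Next use $\frac1{y^2-k^2}=\frac1{k^2-1}\big(\frac{y^2-1}{y^2-k^2}-1\big)$ and $\int_0^\infty\frac{\log y\,dy}{y^2-k^2}=\frac{\pi i}{2k}\log(-ik)$. As $k\to i\infty$, they give
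\[
\Phi=\frac{2ik}\pi\big(1+\OO(k^{-4})\big)\Big[-J_0+\frac{\pi i}{2k}\log(-ik)-\frac{1+J_1}{k^2}+o(k^{-2})\Big].
\]
Thus $\log D_0=-\frac{2i}{\pi k}(1+J_1)+o(1/k)$ on the imaginary axis.

The function $\log D_0$ is imaginary on $\Sigma_o$. By reflection it extends to an odd analytic function off $[-e_2,e_2]$, which vanishes at infinity by the above. It is therefore the Cauchy integral of its jump $\log|D_{0,+}|^2$. This jump is bounded in $L^1$, which gives \eqref{Phi} for $|k|\ge3$.
\end{proof}

We take $\DD=GD_1D_0^\iota$ and $\Delta=\vartheta-\frac{4\iota}\pi J_0$, with $\kappa$ and $\vartheta$ as in \eqref{kappa}.

\medskip
{\bf Step 1: Verification of (A2).} Put $\rho_1=\varrho\,\overline{D_{1,+}}/D_{1,+}$. The entries of \eqref{conj} are
\begin{gather*}
\rho=(-1)^\iota\rho_1\,e^{-4i\iota J_0k/\pi}\,e^{-2i\iota\im\Phi},\\
\alpha=e^{-h}|D_1|^2\big(k^2e^{2\re\Phi}\big)^\iota,\qquad\beta=e^{h-v}\,w_1|D_1|^{-2}\,e^{-2\iota\re\Phi}.
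\end{gather*}
By Lemma \ref{D0}, $V$ has the form \eqref{adm}. We also have
\begin{equation}\label{deltaD1}
\frac\delta{D_1}=\Big(\frac{k-1}{k+1}\Big)^{i\nu_0}\exp\Big\{\frac\iota{2\pi i}\int_{-1}^1\frac{\log y^2}{y-k}dy\Big\},
\end{equation}
and the integral equals $\pi^2/2$ at $k=1$. Therefore \eqref{kappa} says exactly that $(-1)^\iota\rho_1(1)=i\kappa e^{i\vartheta}$. Since $\varrho(0)$ is imaginary, \eqref{D1} gives $|\kappa\vartheta|\lesssim|\re\rho_1(1)|\lesssim\zeta_0$.

We claim that (A2) holds with
\[
\ep\asymp\zeta_0^{1-\iota}\tau^{-1/4}\log\tau .
\]
The derivative bound follows from \eqref{D1} and \eqref{Phi}. For the bound on $B$, it suffices by symmetry to consider $k\ge0$. There $|k-1|\lesssim\ell$. So $\rho_1$, $\kappa e^{i\vartheta k}$, $|D_1|$ and $w_1$ differ from their values at $k=1$ by $\OO(\zeta_0\ell\log\tau)$. This is $\OO(\ep)$ by \eqref{sizes}, which settles the case $\iota=0$.

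For $\iota=1$ the factors containing $\Phi$ remain. Since $\im\Phi=0$ on the bands, \eqref{Phi} gives $\im\Phi=\OO(\ep)$ on $B$. Put $\omega_0(y)=y^{1/2}\log(2+1/y)$. On $[e_1,e_2]$, Lemma \ref{D0} and \eqref{Rlow} give
\begin{align*}
|k^2e^{2\Phi}-1|&\lesssim\omega_0(e_2-k),& h&\gtrsim\tau(e_2-k)^2,\\
|e^{-2\Phi}-1|&\lesssim\omega_0(k-e_1),& v-h&\gtrsim\tau(k-e_1)^2 .
\end{align*}
Since $\omega_0(y)e^{-c\tau y^2}\lesssim\tau^{-1/4}\log\tau$, we get $|\alpha-\alpha^0|+|\beta-\beta^0|\lesssim\ep$ on the bands. On the rest of $B$ the diagonal entries are determined by $|\rho|$. This proves the claim.

With $L\asymp\log\tau$, the product $\ep L^2$ is small once $s_0$ is large. So Proposition \ref{compare} applies.

\medskip
{\bf Step 2: Proof of (c).} The function $\log(\delta/\DD)$ is the Cauchy integral of $\mathbf 1_{|y|<1}\log w-\log\alpha$. This density is even, is supported on the bands, and has $L^1$ norm $\OO((1+v)\ell)$. By \eqref{kernel}, at distance $\gtrsim\Lambda$ from the bands,
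\[
\log\frac\delta\DD=\frac{\mathfrak d\,k}{k^2-1}+\OO\big((1+v)\ell^2\zeta_0^3\big),\qquad|\mathfrak d|\lesssim(1+v)\ell .
\]
From \eqref{G}, \eqref{deltaD1} and Lemma \ref{D0},
\[
\mathfrak d=\frac{i\tau m^2}4-i\Big(2\nu_0+\frac{2\iota}\pi\Big)+\frac{2i\iota}\pi(1+J_1).
\]
Hence \eqref{P0} gives $P_1^0+\mathfrak d\sigma_3=|s|^{-1/2}(u\sigma_1+i\tilde H\sigma_3)$.

Multiply \eqref{Pexp} by $(\delta/\DD)^{\sigma_3}$. We find $|Q-I|\lesssim L^4(1+v)\zeta_0\ell$. By \eqref{sizes}, both $|Q-I|^2$ and $|Q-I-Q^{rat}|$ are
\[
\OO\big(\zeta_0^{2-\iota}\,\ell\,\tau^{-1/4}\log^{13}\tau\big).
\]
For $\iota=1$ this is $\OO(t^{-1/3}\mathcal A|s|^{-3/8}\log^{13}|s|)$. For $\iota=0$ we have $\ell\asymp\tau^{-1/2}$, and it is $\OO(t^{-2/3}|s|^{-1/8}\log^{13}|s|)$. Both are $\OO(\EE_\vs)$. This completes the proof of Proposition \ref{local}. \qed

\section{Uniform Painlev\'e Asymptotics}\label{sec5}

\subsection{Transformation to a hybrid $\db$-RH problem}

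We first move the part $(1-\chi)r$ of the reflection coefficient off the real line. Write $z=\pm e^{p+iy}\in\C^+$ and $r_\pm(p)=((1-\chi)r)(\pm e^p)$. Put
\[
r_e(z)=\big(r_\pm(p)+iy\,\chi_0(p/p_0)\,r_\pm'(p)\big)\chi_0(y/y_0).
\]
Here $p_0$ is so large that $|p|<p_0/2$ on $U_\pm$, and $y_0$ is small. Then $\overline{r_e(1/\bar z)}=-r_e(z)$. The support of $r_e$ avoids the $\eta_j$ and stays away from $I_\pm$.

On the support of $1-\chi$ we have $|z|\theta'(z)\asymp\cosh3p$. By Taylor's formula in $y$,
\begin{equation}\label{far}
\im\theta\gtrsim|y|\cosh3p\gtrsim\im z\qquad\text{on }\supp r_e .
\end{equation}
By Lemma \ref{reg} and Hardy's inequality, $|\db r_e|\le\mathcal G(|z|)$ for some $\mathcal G\in L^2(0,\infty)$. On $U_\pm$ we have the better bound $|\db r_e|\lesssim\im z$.

Let $\mathcal R=\left(\begin{smallmatrix}1&r_ee^{2it\theta}\\0&1\end{smallmatrix}\right)$ in $\C^+$ and $\mathcal R(z)=\sigma_1\overline{\mathcal R(\bar z)}\sigma_1$ in $\C^-$. Set
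\[
M^{(1)}=T(\infty)^{-\sigma_3}M\,\mathcal R\,T^{\sigma_3}.
\]
Since $T(1/z)=1/T(z)=\overline{T(\bar z)}$, the numbers $T(\eta_j)$ are real, and $M^{(1)}$ has the following properties.
\begin{itemize}
\item It satisfies \eqref{sym} and tends to $I$ at infinity.
\item It satisfies the residue conditions of RH problem \ref{RH}, with $C_j$ in place of $c_je^{2it\theta(\eta_j)}$.
\item Its only jumps lie in $U_\pm$, where they equal $\delta_-^{-\sigma_3}V^{loc}\delta_+^{\sigma_3}$.
\item $\db M^{(1)}=M^{(1)}\mathcal N$, where $\mathcal N=T^{-\sigma_3}(\db\mathcal R)T^{\sigma_3}$.
\end{itemize}

\subsection{The soliton solution}

Define
\[
M^{sol}=I-\frac{\sigma_2}z-\sum_j\Big(\frac{i\mathbf X_j}{z-\bar\eta_j},\ \frac{\eta_j\mathbf X_j}{z-\eta_j}\Big),\qquad
\frac{\mathbf X_j}{C_j}+\sum_l\frac{i\mathbf X_l}{\eta_j-\bar\eta_l}=\begin{pmatrix}1\\-i/\eta_j\end{pmatrix}.
\]
The matrix with entries $i/(\eta_j-\bar\eta_l)=\int_0^\infty e^{i(\eta_j-\bar\eta_l)y}dy$ is positive definite. So the columns $\mathbf X_j$ exist and are bounded, uniformly for all $C_j>0$.

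The matrix $M^{sol}$ satisfies \eqref{sym} and the same residue conditions as $M^{(1)}$. Its determinant has a pole only at $0$, and \eqref{sym} then gives $\det M^{sol}=1-z^{-2}$. Its first row is $(\psi(z),\,iz^{-1}\psi(1/z))$. Conjugation by $M^{sol}$ is uniformly bounded away from $\pm1$ and the discrete spectrum, including near $0$.

Suppose that $C_j\to\infty$ for $j$ in a set $\mathcal S$, and $C_j\to0$ for the other $j$. Then $M^{sol}$ converges, at the rate $\max_j\min\{C_j,1/C_j\}$. The limit of $\psi$ is $\prod_{j\in\mathcal S}\frac{z-\eta_j}{z-\bar\eta_j}$, and in the limit
\begin{equation}\label{blaschke}
\psi(\pm1)^2=\psi(0)=\prod_{j\in\mathcal S}\eta_j^2 .
\end{equation}

\subsection{Contribution from a pure $\db$-problem}

Let $\chi_\vs\in C_0^\infty(U_\vs)$ be invariant under $z\mapsto1/z$ and equal to $1$ near $U_\vs\cap\supp\chi$. Put $\tilde Q=I+\chi_\vs\,(Q(\zeta(z))-I)$ in $U_\vs$, and $\tilde Q=I$ elsewhere. By Proposition \ref{local}, $\tilde Q$ is invertible. Define
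\[
E=M^{(1)}\tilde Q^{-1}(M^{sol})^{-1}.
\]

\begin{lemma}
The matrix $E$ is bounded and tends to $I$ at infinity. It solves $\db E=E(W_1+W_2)$ in $\C$, where
\[
W_1=M^{sol}\tilde Q\,\mathcal N\,\tilde Q^{-1}(M^{sol})^{-1},\qquad W_2=-\sum_\vs(\db\chi_\vs)\,M^{sol}(Q-I)\tilde Q^{-1}(M^{sol})^{-1}.
\]
\end{lemma}

\begin{proof}
Near $\supp\chi$ we have
\[
M^{(1)}Q^{-1}=T(\infty)^{-\sigma_3}\big[M\mathcal R\,(T_\vs\DD)^{\sigma_3}\big]P^{-1}.
\]
The bracket is bounded. Indeed, $\DD$ vanishes only at a generic edge, and there the second column of $M$ is $\OO(z-\vs)$ in $\C^+$, because $a$ has a pole. The bracket has the same jump as $P$. So the product has $L^2$ boundary values and no jump. It is analytic near $\vs$.

The residue conditions remove the singularities of $E$ at the discrete spectrum. By \eqref{sym} and Proposition \ref{local}(a), $E(1/z)=E(z)$. So $E$ is bounded near $0$. At $\vs$, the matrix $E$ has at most a simple pole, which comes from $\det M^{sol}$. Since $E$ is even in $\log(\vs z)$, this pole is absent.

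The equation follows by differentiation. By Proposition \ref{local}(b) and the bound $|\db r_e|\lesssim\im z$, the coefficient $W_1$ is bounded on $U_\pm$. Elliptic regularity then makes $E$ continuous there.
\end{proof}

The same bounds and \eqref{far} give $|W_1|\lesssim\mathcal G(|z|)e^{-ct|y|\cosh3p}$, after we enlarge $\mathcal G$ on a compact set. Integration in $y$ gives $\iint|W_1|\lesssim t^{-1}$. The Cauchy--Schwarz inequality on horizontal lines gives
\[
\iint\frac{|W_1(z')|}{|z'-z|}\,dA(z')\lesssim\int\frac{e^{-ct|y'|}}{|y'-\im z|^{1/2}}\,dy'\lesssim t^{-1/2}.
\]

Put $\EE=\EE_++\EE_-$, and note that $\EE\gtrsim t^{-1}$. The coefficient $W_2$ has fixed compact support, and $|W_2|\lesssim\EE^{1/2}$. The Cauchy--Pompeiu formula now gives $\|E-I\|_\infty\lesssim\EE^{1/2}$. With Proposition \ref{local}(c), it also gives
\[
E_1:=\lim_{z\to i\infty}z(E-I)=\frac1\pi\iint E(W_1+W_2)=-\frac1\pi\sum_\vs\iint(\db\chi_\vs)\,\mathcal H_\vs+\OO(\EE),
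\]
where $\mathcal H_\vs=M^{sol}Q^{rat}(M^{sol})^{-1}$. By Stokes' theorem, $E_1$ is the sum of the residues of $\mathcal H_\pm$ in $U_\pm$, up to $\OO(\EE)$.

Put $\hat z=\vs$ in the inner regime and $\hat z=z_\vs$ in the outer regime. The function $\mathcal H_\vs$ is invariant under $z\mapsto1/z$. So it differs by a holomorphic function from $A/(z+z^{-1}-\hat z-\hat z^{-1})$, for a constant matrix $A$. The sum of its residues is $A$. We compute $A$ by letting $z\to\hat z$, using $\det M^{sol}=1-z^{-2}$. The result is
\begin{equation}\label{E1}
E_1=\sum_\vs\frac{t^{-1/3}}{4\zeta'(\hat z)}\,M^{sol}(\hat z)\,\Xi_\vs\,\adj M^{sol}(\hat z)+\OO(\EE).
\end{equation}
Here $\Xi_\vs=\vs u\sigma_1+iH\sigma_3$ in the inner regime, and $\Xi_\vs=u\sigma_1+|s|^{-1/2}u'\sigma_2+i\tilde H\sigma_3$ in the outer regime.

\subsection{Proof of Theorem \ref{main}}

For large imaginary $z$ we have $M=T(\infty)^{\sigma_3}EM^{sol}T^{-\sigma_3}$. Hence \eqref{rec} gives
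\[
q=T(\infty)^2\big[\psi(0)-i(E_1)_{12}\big].
\]
The first row of $M^{sol}(\hat z)$ is $(\psi_1,i\psi_2)$, where $\psi_1=\psi(\hat z)$ and $\psi_2=\psi(1/\hat z)/\hat z$. The $(1,2)$ entry of $M^{sol}\sigma_n\adj M^{sol}$ is therefore
\[
\psi_1^2+\psi_2^2,\qquad-i(\psi_1^2-\psi_2^2),\qquad-2i\psi_1\psi_2\qquad\text{for }n=1,2,3 .
\]
In the outer regime, \eqref{E1} now gives \eqref{outer}.

In the inner regime $\psi_2=\vs\psi_1$, and we obtain \eqref{inner} with $\zeta'(\vs)$ in place of $K_\vs$. By \eqref{sigma}, the replacement costs $\OO(t^{-1}|sF|)$, which is $\OO(\EE_\vs)$. \qed

\subsection{Proofs of the corollaries and of \eqref{amp}}\label{sec-cor}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $s_0>C$. By \eqref{sigma}, the variable $s$ of the corollary differs from \eqref{s} by $\OO(t^{-2/3})$.

In $\mathcal P_{-4}$ both edges are inner, and $f_-$ is exponentially small. This gives \eqref{P4}. In $\mathcal P_{-8}$ the edge $+1$ is outer with $|s_+|\asymp t^{2/3}$, so $\EE_+\lesssim t^{-2/3}$. All the $C_j$ grow exponentially there, and \eqref{blaschke} gives \eqref{P8}.

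Suppose now that no soliton has velocity $-4$. Then $M^{sol}$ converges exponentially fast in $\mathcal P_{-4}$. The rows of $M^{sol}(1)$ are multiples of $(1,i)$. So every entry of the main term of \eqref{E1} is a multiple of $F$. The second formula in \eqref{rec} gives constants $A_0,A_1$ such that
\[
\int_x^\infty(|q|^2-1)\,dx'=A_0+A_1t^{-1/3}F(s)+\OO(t^{-2/3}).
\]
If the error in \eqref{P4} were $o(t^{-2/3})$, then \eqref{blaschke} would give
\[
|q|^2-1=\tfrac14K_+^{-2}t^{-2/3}F(s)^2+o(t^{-2/3}).
\]
Integrate this between two values of $s$ and compare. We find $F^2=A_2F'$ on an interval, for some constant $A_2$. By analyticity this holds on $\R$. That is impossible, because $F\sim\kappa_+\operatorname{Ai}$ and $F'\sim\kappa_+\operatorname{Ai}'$ at $+\infty$, with $\kappa_+\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Along the given curve, $v\sim\frac23\log t$ and $\tau=\lambda^{3/2}(\log t)/\sqrt2$. So $m\to m_\lambda$, by \eqref{m}.

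Repeat the proof of the theorem with $I_\vs$ omitted from $\Gamma$. Construct $P$ and $\DD$ from the resulting $\varrho$ as in Section \ref{sec-outer}, defining $\kappa$ and $\vartheta$ by $i\kappa e^{i\vartheta}=-\rho_1(1)$. Use the parametrix $Q=P\DD^{-\sigma_3}$. By Proposition \ref{compare}, \eqref{G}, \eqref{D1} and Lemma \ref{D0}, away from $S$,
\[
Q=I+\frac{t^{-1/3}}{2\zeta}\cdot\frac{im^2s^2}4\,\sigma_3+\OO(\zeta_0\log^4\tau).
\]
The error is $o(t^{-1/3}s^2)$. So we obtain the formula of Case I with $\frac14m^2s^2+o(s^2)$ in place of $F$. The other edge contributes $\OO(t^{-1/3})$, by Proposition \ref{local}(c). Finally $|x-v_jt|\to\infty$ for every $j$, so \eqref{blaschke} applies.
\end{proof}

\begin{proof}[Proof of \eqref{amp}]
By \eqref{bounds} and \eqref{P0}, $H(\tilde s;\kappa)=\frac14m^2s^2+\OO(\mathcal A\log^4\tau)$. If $\nu_0\gtrsim1$, then $m^2s^2\asymp|s|\mathcal A^2$, and this dominates the error for large $s_0$. The first integral of the Painlev\'e equation gives
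\[
H=u'^2-\tilde su^2-u^4\le u'^2+|\tilde s|u^2,
\]
and \eqref{amp} follows.
\end{proof}

\appendix
\section{Painlev\'e II Model}\label{app}

Let $s\in\R$, $\kappa\in[-1,1]$ and $\Theta=\frac83k^3+2sk$. Orient the rays $\arg k=\pm\pi/6,\pm5\pi/6$ from left to right.

\begin{prob}
Find a bounded matrix $M^P$, analytic off the four rays and tending to $I$ at infinity, with jumps
\[
\begin{pmatrix}1&-i\kappa e^{i\Theta}\\0&1\end{pmatrix}\text{ on the upper rays},\qquad
\begin{pmatrix}1&0\\-i\kappa e^{-i\Theta}&1\end{pmatrix}\text{ on the lower rays}.
\]
\end{prob}

This problem has a unique solution for every real $s$; see \cite{DZ2,FIKN,HM}. The solution has determinant one and a uniform expansion $M^P=I+M_1^P/k+M_2^P/k^2+\OO(k^{-3})$. With $u=u(s;\kappa)$ and $H=H(s;\kappa)$,
\begin{equation}\label{Pcoef}
M_1^P=\tfrac12(u\sigma_1+iH\sigma_3),\qquad M_2^P=\tfrac14(u'+uH)\sigma_2+\tfrac18(u^2-H^2)I .
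\end{equation}
The first formula is standard. For the second, the symmetry $M^P(-k)=\sigma_2M^P(k)\sigma_2$ places $M_2^P$ in the span of $I$ and $\sigma_2$. The Lax equation $\partial_sM^P=ik[\sigma_3,M^P]+u\sigma_2M^P$ determines the coefficient of $\sigma_2$, and $\det M^P=1$ determines that of $I$.

Right multiplication by $\exp\{(\frac{ic}{2k}+\OO(k^{-3}))\sigma_3\}$ replaces $H$ by $H+c$ in both formulas \eqref{Pcoef}. This gives \eqref{P0}.

Collapsing the four rays onto the real line produces a matrix $\Psi(k;s,\kappa)$. It is bounded and analytic in $\C^\pm$, equals $M^P$ in the sectors containing the imaginary axis, and satisfies
\[
\Psi_+=\Psi_-\begin{pmatrix}1&-i\kappa e^{i\Theta}\\-i\kappa e^{-i\Theta}&1-\kappa^2\end{pmatrix}\qquad\text{on }\R .
\]

\end{document}
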